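\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Online Generalized Multiscale Finite Element Method with Optimal Super-exponential Convergence and No Offline Stage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Online multiscale methods enlarge a coarse space by local functions computed from the residual. The existing theory gives geometric convergence, and the rate is independent of the contrast only if a spectral space is computed offline. We present an online adaptive method that has no offline stage, solves no eigenvalue problem and works on fixed patches. Its error is bounded by a product of local Kolmogorov widths, with constants independent of the contrast and of the number of patches. For bounded measurable coefficients in dimension $d$, an average of $m$ basis functions per patch gives the error $\exp(-cm^{d/(d-1)})$. The known rates are $\exp(-cm)$ for online methods and $\exp(-cm^{1/(d-1)})$ for optimal offline spaces. For $S$ sources and tolerance $\epsilon$, the method uses $O(J+S+(S\log(1/\epsilon))^{(d-1)/d})$ local solves per patch. Here $J$ counts the local modes, such as those caused by channels, that precede the decay of the widths. We also prove a matching lower bound for all randomized methods based on local solves, over a class of problems with these widths. In this sense, no offline stage can save more than a constant factor.
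\end{abstract}

\section{Introduction}

Flows in heterogeneous media are often computed on a coarse grid, with basis functions obtained from local problems. Examples are the multiscale finite element method \cite{hw}, localized orthogonal decomposition \cite{mp}, the Generalized Multiscale Finite Element Method (GMsFEM) \cite{egh} and its constraint energy minimizing version CEM-GMsFEM \cite{cem}. At high contrast, each coarse neighborhood needs several basis functions, which are selected by local spectral problems. The same idea gives robust coarse spaces for Schwarz methods \cite{geneo}.

The best possible local spaces are described by the Kolmogorov widths of local harmonic functions \cite{bl,msd}. For bounded measurable coefficients, the $m$-th width is at most $\exp(-cm^{1/(d-1)})$. This was proved recently; see \cite{hmp}, where the first proof is credited to Jin. These spaces are built {\it offline}, without knowledge of the source.

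{\it Online} methods add local functions that depend on the residual. Chung, Efendiev and Leung proved geometric convergence for online GMsFEM in \cite{res}. In \cite{fast}, which is the starting point of this paper, they used CEM-GMsFEM and oversampling to make the contraction factor small. Both results need a sufficiently rich offline spectral space. Buhr \cite{buhr} removed this assumption, but his rate deteriorates with the contrast and the number of subdomains. Three questions remain. Is the offline stage needed? How fast can online enrichment converge? What is the best way to divide the work between the two stages?

In this paper, we answer these questions in terms of basis functions and local solves. We make two changes to the online step. First, we add the corrected local solution instead of the correction. Two such functions differ by the image of a compact operator, and this leads to an error bound by the {\it product} of the widths. Second, we test the residual and add a further function where the test fails. The number of these functions is at most $4/3$ of the dimension of a spectral coarse space, whatever the contrast. The resulting method is deterministic. It does not know the widths or the number of sources, yet it is within a constant factor of the best bound for a spectral space followed by an iteration (Theorem \ref{thm:conv} and Corollary \ref{cor:count}). Its rate is sharp for the Laplace equation (Proposition \ref{prop:lap}). Moreover, no method based on local solves does better on all problems with the same widths (Theorem \ref{thm:lower}). The hard instances for this last result are multicontinuum systems, not scalar equations.

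Several ingredients have predecessors. Local solutions with boundary values from a coarse solution are used in local-global methods \cite{dk,deg} and in localized reduced basis methods \cite{os}. Multipreconditioned conjugate gradients \cite{bg} keep local contributions separate, and Spillane \cite{spillane} selects them by local tests. Products of singular values appear in the superlinear convergence of Krylov methods \cite{winther,moret}, but those bounds concern one global operator and deteriorate with the number of subdomains. Triangular determinants are also used for greedy algorithms \cite{dpw}. The closest upper bound is that of Strehlow, Ma and Scheichl \cite{sms}, whose iteration contracts by the first omitted width. If the optimal local spaces are computed, for example by the randomized method of \cite{bs}, and their dimension is tuned to the tolerance and the number of sources, their result leads to a count of the same order as ours. Our results show that neither the spaces nor the tuning is needed, and that this order cannot be improved. The lower bound uses rotation invariance, as do the matrix-vector lower bounds in \cite{bhsw,dem}.

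Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:widths} defines the local widths. Section \ref{sec:online} contains the algorithm and the convergence theorem. Examples and the lower bound are given in Section \ref{sec:examples}. The analysis is in Section \ref{sec:analysis}, and Section \ref{sec:conclusion} concludes.

\section{Preliminaries}
\label{sec:prelim}

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain, and let $\kappa$ be measurable and bounded between two positive constants. We set $V=H^1_0(\Omega)$, $a(v,w)=\int_\Omega\kappa\nabla v\cdot\nabla w$ and $\|v\|_a^2=a(v,v)$. For a source $f\in V'$, we seek $u\in V$ with
\[
a(u,v)=f(v),\qquad\forall v\in V.
\]
Orthogonality in $V$ always refers to $a$.

For $i=1,\dots,N$, let $\omega_i\subset\omega_i^+\subset\Omega$ be connected Lipschitz domains, namely a coarse neighborhood and its oversampled region. Let $\chi_i$ be Lipschitz functions with $\sum_i\chi_i=1$ and $\chi_i=0$ outside $\omega_i$. For a subdomain $\omega$, we regard $V_0(\omega)=H^1_0(\omega)$ as a subspace of $V$. We write $a_i(v,w)=\int_{\omega_i^+}\kappa\nabla v\cdot\nabla w$ and $\|v\|_i^2=a_i(v,v)$. We assume that each $\omega_i^+$ meets at most $M$ of the regions $\omega_j^+$, including itself. Then
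\begin{equation}
\label{eq:overlap}
\sum_i\|v\|_i^2\le M\|v\|_a^2,\qquad
\Big\|\sum_iv_i\Big\|_a^2\le M\sum_i\|v_i\|_a^2,\qquad v\in V,\ v_i\in V_0(\omega_i).
\end{equation}

The multiscale space has the form $V_{ms}=\sum_iL_i$, with finite dimensional spaces $L_i\subset V_0(\omega_i)$. The multiscale solution $u_{ms}\in V_{ms}$ satisfies
\begin{equation}
\label{eq:ms}
a(u_{ms},v)=f(v),\qquad\forall v\in V_{ms}.
\end{equation}
We denote by $\Pi_i$ the orthogonal projection onto $L_i$.

\section{Local harmonic functions and their widths}
\label{sec:widths}

Let $V(\omega_i^+)$ be the closure in $H^1(\omega_i^+)$ of the restrictions of functions in $V$. Its harmonic subspace is
\[
\mathcal H_i=\{h\in V(\omega_i^+)\mid a_i(h,v)=0\ \ \forall v\in V_0(\omega_i^+)\}.
\]
If $\mathcal H_i$ contains the constants, we take the initial space $L_i^0=\text{span}\{\chi_i\}$ and let $X_i$ be $\mathcal H_i$ modulo constants. Otherwise, $L_i^0=\{0\}$ and $X_i=\mathcal H_i$. In both cases, $X_i$ is a Hilbert space with the inner product $a_i$. With the orthogonal projection $\Pi_i^0$ onto $L_i^0$, we define
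\[
T_i:X_i\to V_0(\omega_i),\qquad T_ih=(I-\Pi_i^0)(\chi_ih).
\]
Testing the harmonicity of $h$ with $\chi_i^2h$ gives
\begin{equation}
\label{eq:cacc}
\|\chi_ih\|_a^2=\int_{\omega_i}\kappa|\nabla\chi_i|^2h^2.
\end{equation}
Hence $T_i$ is compact. Its singular values $\sigma_{i,1}\ge\sigma_{i,2}\ge\cdots$ are the local widths of \cite{msd}. We set
\[
J_i(\tau)=\#\{j\mid\sigma_{i,j}>\tau\}.
\]
This is the number of functions that an optimal offline space adds to $L_i^0$ for the local accuracy $\tau$. The widths enter the analysis only and are never computed.

The adjoint $T_i^*q\in X_i$ of $q\in V_0(\omega_i)$ is defined by $a_i(T_i^*q,h)=a(q,T_ih)$ for all $h\in X_i$. It costs two local solves. One solves the Neumann problem in $V(\omega_i^+)$ with the load $v\mapsto a(q,(I-\Pi_i^0)\chi_iv)$, and then takes the harmonic part of the solution.

\begin{remark}
\label{rem:cem}
Suppose $\omega_i$ is a union of coarse elements $K$. The auxiliary functions of CEM-GMsFEM \cite{cem} are the Neumann eigenfunctions on $K$ with the weight $\tilde\kappa=\kappa\sum_j|\nabla\chi_j|^2$. If $h$ is $\tilde\kappa$-orthogonal to all those with eigenvalue below $\tau^{-2}$, then \eqref{eq:cacc} gives $\|T_ih\|_a\le\tau\|h\|_i$. By the min-max principle, $J_i(\tau)$ is at most the number of these eigenfunctions.
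\end{remark}

\begin{remark}
\label{rem:general}
The analysis uses only the partition of unity, \eqref{eq:overlap}, the orthogonal splitting $V(\omega_i^+)=V_0(\omega_i^+)\oplus\mathcal H_i$ and the compactness of $T_i$. So it applies to symmetric coercive systems, if $L_i^0$ contains $\chi_i$ times the functions of zero energy. Any larger finite dimensional $L_i^0\subset V_0(\omega_i)$ is also allowed, with $T_i$ defined by the same formula.
\end{remark}

\section{Online basis functions and adaptive enrichment}
\label{sec:online}

Given $u_{ms}$, we define the residual $r(v)=f(v)-a(u_{ms},v)$. Let $\phi_i\in V_0(\omega_i)$ and $\beta_i\in V_0(\omega_i^+)$ solve
\[
a(\phi_i,v)=r(v)\quad\forall v\in V_0(\omega_i),\qquad
a(\beta_i,v)=r(v)\quad\forall v\in V_0(\omega_i^+).
\]
The function $\phi_i$ is the online basis function of \cite{res}. The function $w_i=u_{ms}+\beta_i$ solves the equation in $\omega_i^+$ with the boundary values of $u_{ms}$. We call
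\[
p_i=(I-\Pi_i)(\chi_iw_i)
\]
the {\it primal} online basis function. Note that both $\phi_i$ and $p_i$ are orthogonal to $L_i$.

We fix a user-defined parameter $0<\theta\le1/2$ and put $\gamma=\theta/(2M)$. A function $q\in V_0(\omega_i)$ {\it passes the test} if
\begin{equation}
\label{eq:test}
\|T_i^*q\|_i\le\gamma\|q\|_a.
\end{equation}
If it fails, we call $T_iT_i^*q$ a {\it dual} online basis function.

\vspace{0.4cm}
\noindent{\bf Online adaptive enrichment algorithm}

Choose a tolerance $0<\epsilon<1$ and start from $L_i=L_i^0$. The sources $f_1,\dots,f_S$ are treated one after another, and the spaces $L_i$ are kept. For each source, set $k=0$ and proceed as follows.

\begin{enumerate}
\item[Step 1:] Solve \eqref{eq:ms}, and compute $\phi_i$ and $p_i$ for all $i$.
\item[Step 2:] For each $i$ such that $\phi_i$ or $p_i$ fails \eqref{eq:test}, take one failing function $q$ and add $T_iT_i^*q$ to $L_i$. If any function was added, return to Step 1.
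\item[Step 3:] Set $u^{(k)}=u_{ms}$ and $\eta_k^2=\sum_ir(p_i)$. Stop if $2\eta_k^2\le\epsilon^2\|u^{(k)}\|_a^2$.
\item[Step 4:] List the neighborhoods by decreasing $\|p_i\|_a$, and let $I_k$ be the shortest initial segment of the list with
\begin{equation}
\label{eq:mark}
\sum_{i\notin I_k}\|p_i\|_a^2\le\frac{\theta^2\eta_k^2}{5M}.
\end{equation}
Add $p_i$ to $L_i$ for $i\in I_k$. Increase $k$ by one and go to Step 1.
\end{enumerate}

Let $m_i$ be the number of primal functions added to $L_i$, not counting the first one for each source. Let $\epsilon_s$ be the relative error $\|u-u^{(k)}\|_a/\|u\|_a$ at the last iteration in which Step 4 is executed for the source $f_s$. If there is no such iteration, we put $\epsilon_s=1$. Our main result is the following.

\begin{theorem}
\label{thm:conv}
For every coefficient $\kappa$ and all sources $f_1,\dots,f_S$, the following statements hold.
\begin{enumerate}
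\item[(i)] For each source, $\|u-u^{(k+1)}\|_a\le\theta\|u-u^{(k)}\|_a$. The algorithm stops with relative error at most $\epsilon$, and $\epsilon_s\ge\epsilon/2$.
\item[(ii)] In total, at most $\frac43J_i(\gamma/2)$ dual functions are added to $L_i$.
\item[(iii)] For every $\delta>0$,
\begin{equation}
\label{eq:product}
\prod_{s=1}^S\epsilon_s^{(1+\delta)N}\le\prod_{i=1}^N\prod_{j=1}^{m_i}\frac4{\sqrt\delta}\min\Big\{1,\frac{\sigma_{i,j}}\gamma\Big\}.
\end{equation}
\end{enumerate}
Statements (ii) and (iii) remain true if the iteration is interrupted at any execution of Step 3.
\end{theorem}

To obtain rates, we consider problems for which, with some $b>0$ and some integer $J\ge0$,
\begin{equation}
\label{eq:W}
\sigma_{i,J+j}\le\exp\big(-b\,j^{1/(d-1)}\big),\qquad j\ge1,\quad1\le i\le N.
\end{equation}
The first $J$ widths may be arbitrarily large, as they are for high contrast channels.

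\begin{corollary}
\label{cor:count}
Let $n$ be the total number of online basis functions. For every $0<\tau\le\gamma/2$,
\begin{equation}
\label{eq:oracle}
n\le\frac73\sum_{i=1}^NJ_i(\tau)+NS\Big(1+\frac{17\log(2/\epsilon)}{\log(\gamma/\tau)}\Big).
\end{equation}
If \eqref{eq:W} holds, then
\begin{equation}
\label{eq:count}
n\le CN\Big(J+S+\big(S\log(2/\epsilon)\big)^{(d-1)/d}\Big).
\end{equation}
In that case, for one source, an iterate $u^{(k)}$ computed with $mN$ online basis functions satisfies
\begin{equation}
\label{eq:rate}
\|u-u^{(k)}\|_a\le2\exp\big(-c\,m^{d/(d-1)}\big)\|u\|_a,\qquad m\ge C(J+1).
\end{equation}
The positive constants $c$ and $C$ depend only on $b$, $d$, $\theta$ and $M$.
\end{corollary}

Up to constants, the right hand side of \eqref{eq:oracle} is the cost of an offline space of accuracy $\tau$, plus the cost of the iteration \cite{sms} based on it. The online method satisfies this bound for all $\tau$ at once. With $\tau=\gamma/2$ and Remark \ref{rem:cem}, we recover contrast-independent geometric convergence as in \cite{fast}, with no offline stage and no condition on the oversampling size.

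\begin{remark}
\label{rem:cost}
The algorithm needs at most $6M\sum_i\dim L_i+6NS$ local solves. Indeed, $\phi_i$ and $\chi_iw_i$ depend linearly on $f$ and $u_{ms}$. For each source, and for each basis function that does not vanish on $\omega_i^+$, we store its contributions to $\phi_i$ and $\chi_iw_i$ and their images under $T_i^*$. This takes six local solves. Everything else is a linear combination of stored functions, a local inner product or a multiplication by $\chi_i$.
\end{remark}

\begin{remark}
We do not count the linear algebra on the coarse level. Each return from Step 2 requires a new solution of \eqref{eq:ms}, and we only bound the number of returns by the number of dual functions. If initial spaces with $\sigma_{i,1}\le\gamma$ are available, Step 2 never acts. Then each iteration takes one coarse solve, and the theorem describes a plain local-global iteration.
\end{remark}

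\section{Examples and optimality}
\label{sec:examples}

\subsection{Rough coefficients}

Let $\Omega=(0,1)^d$, and let $\chi_i$ be the multilinear nodal functions of a uniform grid of size $H\le1/3$. Let $\omega_i$ and $\omega_i^+$ be the intersections of $\Omega$ with the cubes $Q$ and $Q^+$ of sides $2H$ and $6H$ centered at the $i$-th vertex. This corresponds to two oversampling layers. Put $\rho=\sup\kappa/\inf\kappa$.

We use \cite[Theorem 1]{hmp}: for $n+1\ge2(3^d-1)$, there is a space of dimension $n$ that approximates every $\kappa$-harmonic function of unit energy in $Q^+$, in the energy seminorm of $Q$, with error at most $d_n=\exp(-c\rho^{-1/2}(n+1)^{1/(d-1)})$. Here $c>0$ is absolute.

Extend $\kappa$ evenly and $h\in\mathcal H_i$ oddly across $\partial\Omega$. The extension of $h$ is harmonic in $Q^+$ and has energy at most $3^d\|h\|_i^2$. Suppose that, on $Q$, it has mean zero and is orthogonal to the space above. These are $n+1$ linear conditions. Then \eqref{eq:cacc} and the Poincar\'e inequality give $\|T_ih\|_a\le C\rho^{1/2}d_n\|h\|_i$. Thus $\sigma_{i,n+2}\le C\rho^{1/2}d_n$, and \eqref{eq:W} holds with
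\[
b=\tfrac12c\rho^{-1/2},\qquad J\le C\big(\rho^{1/2}\log(2\rho)\big)^{d-1}.
\]
So \eqref{eq:count} and \eqref{eq:rate} hold for every measurable coefficient, uniformly in $H$. At fixed contrast, the accuracy $H$ for one source takes $O(|\log H|^{(d-1)/d})$ local solves per neighborhood, all on regions of size $O(H)$.

\subsection{The Laplace equation}

The exponent in \eqref{eq:rate} cannot be improved, even for $\kappa=1$. Let $\Omega=(-3,3)\times\Sigma$, where $\Sigma\subset\mathbb R^{d-1}$ is the box whose Dirichlet eigenvalues are
\[
A\sum_{l=1}^{d-1}2^{(l-1)/(d-1)}j_l^2,\qquad j_l\in\{1,2,\dots\}.
\]
We order them as $\mu_1^2\le\mu_2^2\le\cdots$ and denote the normalized eigenfunctions by $\psi_j$. We take the two neighborhoods $\{\pm x_1>-1\}$, the oversampled regions $\{\pm x_1>-2\}$ and piecewise linear $\chi_i(x_1)$. By \eqref{eq:cacc} and separation of variables, $\sigma_{i,j}\le Ce^{-\mu_j}$. So \eqref{eq:W} holds. We fix $A\ge1$ so large that $\sigma_{i,1}\le\gamma$. Then no dual function is ever added.

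\begin{proposition}
\label{prop:lap}
For every $n\ge1$, there is a source such that the relative error with $n$ online basis functions is at least $\exp(-Cn^{d/(d-1)})$. This holds for any marking strategy.
\end{proposition}

\begin{proof}
Put $t_j=\sinh\mu_j/\sinh5\mu_j$, and let $\mathcal T\psi_j=t_j\psi_j$ and $\Psi=\sum_{j\le n+1}\psi_j$. Choose the source with the solution $u=g(x_1)(I-\mathcal T)^{-1}\Psi$, where $g$ is a fixed even Lipschitz function with $g(2)=1$ and $g(3)=0$. Since $u-w_i$ is harmonic, the traces of $\chi_iw_i$ on the planes $x_1=\pm2$ are $\Psi+\mathcal Tu_{ms}(\mp2,\cdot)$ on one plane and zero on the other. By induction, after $n$ additions every function in $V_{ms}$ has traces $P(\mathcal T)\Psi$ with polynomials $P$ of degree less than $n$.

The trace of the error on $x_1=2$ therefore has the coefficients $\xi_j=(1-t_j)^{-1}-P(t_j)$, $j\le n+1$. Their $n$-th divided difference at $t_1,\dots,t_{n+1}$ equals $\prod_j(1-t_j)^{-1}\ge1$. Hence $\max_j|\xi_j|\ge\Delta^n/(n+1)$, where $\Delta$ is the smallest distance between these nodes.

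For $j\ne l$ with $j,l\le n+1$, the number $(\mu_j^2-\mu_l^2)/A$ is a nonzero element of $\mathbb Z[2^{1/(d-1)}]$ whose conjugates are $O(\mu_{n+1}^2)$. Its norm is at least one in modulus, so $|\mu_j-\mu_l|\ge c\mu_{n+1}^{-2d}$. For $\mu\ge1$, the derivative of $\sinh\mu/\sinh5\mu$ is at most $-e^{-4\mu}$. Since $\mu_{n+1}\le Cn^{1/(d-1)}$, we get $\Delta\ge\exp(-Cn^{1/(d-1)})$. The trace inequality and the polynomial bound $\|u\|_a\le Cn^{1/2}\mu_{n+1}$ finish the proof.
\end{proof}

\subsection{A lower bound for all methods based on local solves}

Next, we allow arbitrary methods, with or without an offline stage. Let $\mu>0$, and let $U$ be an orthogonal $\nu\times\nu$ matrix. A {\it ring} is the problem given by
\[
V=\{v\in H^1(0,5;\mathbb R^\nu)\mid v(0)=Uv(5)\},\qquad a(v,w)=\int_0^5v'\cdot w'+\mu^2v\cdot w.
\]
It describes $\nu$ continua on a closed loop that are mixed at one point. We identify $0$ with $5$ and take the five hat functions of the unit grid as $\chi_i$. The sets $\omega_i$ and $\omega_i^+$ are the arcs of lengths $2$ and $4$ around the nodes. A {\it ring problem} with $N$ neighborhoods is a direct sum of $N/5$ rings, with common $\nu$ and $\mu$. By Remark \ref{rem:general}, Theorem \ref{thm:conv} and Corollary \ref{cor:count} apply with $M=5$. Here $d$ is only the parameter in \eqref{eq:W}.

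A method is {\it based on local solves} if it knows everything except the matrices $U$, and learns about them only by solving Dirichlet or Neumann problems on the sets $\omega_i$ and $\omega_i^+$. It may choose the data adaptively and at random, it sees the full local solutions, and all other computations are free. This covers local eigenvalue iterations, random snapshots, Schwarz and Krylov methods, and the algorithm of Section \ref{sec:online}.

\begin{theorem}
\label{thm:lower}
Let $d\ge2$, $b>0$, $J\ge0$, $S\ge1$, $N\in5\mathbb N$ and $0<\epsilon\le1/10$. Suppose that, for every ring problem with $N$ neighborhoods satisfying \eqref{eq:W} and any $S$ sources, a method based on local solves returns functions $\hat u_s\in V$ with $\mathbb E\|u_s-\hat u_s\|_a^2\le\epsilon^2\|u_s\|_a^2$. If its expected number of local solves is always at most $n$, then
\[
n+NS\ge cN\Big(J+S+\big(S\log(2/\epsilon)\big)^{(d-1)/d}\Big),
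\]
where $c>0$ depends only on $b$ and $d$.
\end{theorem}

The term $NS$ on the left corresponds to treating each source once in each neighborhood. With this convention, \eqref{eq:count} and Remark \ref{rem:cost} match the lower bound in all of $N$, $J$, $S$ and $\epsilon$.

\section{Convergence analysis}
\label{sec:analysis}

For a given source, we write $e^{(k)}=u-u^{(k)}$ and $E_k=\|e^{(k)}\|_a$. The functions $w_i^{(k)}$ and $p_i^{(k)}$ are those computed from $u^{(k)}$. Since $\beta_i$ is the projection of the error onto $V_0(\omega_i^+)$, we have
\begin{equation}
\label{eq:harm}
u-w_i^{(k)}=H_ie^{(k)}\quad\text{in }\omega_i^+.
\end{equation}
Here $H_iv\in\mathcal H_i$ is the harmonic part of $v|_{\omega_i^+}$, so that $\|H_iv\|_i\le\|v\|_i$.

The first lemma counts the dual functions.

\begin{lemma}
\label{lem:dual}
If $\sigma_{i,l+1}<\gamma$, then at most $l/(1-\sigma_{i,l+1}^2/\gamma^2)$ dual functions are added to $L_i$.
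\end{lemma}

\begin{proof}
Let $q_1,q_2,\dots$ be the failing functions chosen in $\omega_i$, in chronological order, and let $z_j=T_i^*q_j\ne0$. For $j<j'$, the function $q_{j'}$ is orthogonal to a space that contains $T_iz_j$. Hence $a_i(z_{j'},z_j)=a(q_{j'},T_iz_j)=0$.

Let $P$ be the orthogonal projection in $X_i$ onto the first $l$ right singular vectors of $T_i$. Because $q_j$ fails the test,
\[
\|(I-P)z_j\|_i\le\sigma_{i,l+1}\|q_j\|_a\le\frac{\sigma_{i,l+1}}\gamma\|z_j\|_i.
\]
So $\|Pz_j\|_i^2/\|z_j\|_i^2\ge1-\sigma_{i,l+1}^2/\gamma^2$. By Bessel's inequality, the sum of these ratios is at most $l$.
\end{proof}

Taking $l=J_i(\gamma/2)$ proves Theorem \ref{thm:conv}(ii). In particular, the loop in Steps 1 and 2 always ends. The second lemma shows what is gained when it does.

\begin{lemma}
\label{lem:rep}
For $v=e^{(k)}$ and for $v=e^{(k+1)}$, we have
\[
\Big|a(v,e^{(k)})-\sum_ia(v,p_i^{(k)})\Big|\le\frac\theta2\|v\|_aE_k.
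\]
\end{lemma}

\begin{proof}
By \eqref{eq:harm}, $u=\sum_i\chi_iw_i^{(k)}+\sum_i\chi_iH_ie^{(k)}$. The function $v$ is orthogonal to the multiscale space used for $u^{(k)}$. Therefore
\[
a(v,e^{(k)})=a(v,u)=\sum_ia(v,p_i^{(k)})+\sum_ia(v,T_iH_ie^{(k)}).
\]
The projection of $v$ onto $V_0(\omega_i)$ is the function $\phi_i$ of iteration $k$ or $k+1$. It passes the test, and $\|\phi_i\|_a\le\|v\|_i$. Thus
\[
|a(v,T_iH_ie^{(k)})|=|a_i(T_i^*\phi_i,H_ie^{(k)})|\le\gamma\|v\|_i\|e^{(k)}\|_i.
\]
We sum over $i$ and use \eqref{eq:overlap} and $\gamma M=\theta/2$.
\end{proof}

The third lemma is a determinant bound in which the large widths do not appear.

\begin{lemma}
\label{lem:det}
Let $q_1,\dots,q_m\in V_0(\omega_i)$ be orthonormal and pass the test. For all $h_1,\dots,h_m\in X_i$,
\[
\big|\det\big(a(q_l,T_ih_j)\big)_{l,j}\big|\le\prod_{j=1}^m\sqrt2\,\min\{\gamma,\sigma_{i,j}\}\,\|h_j\|_i.
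\]
\end{lemma}

\begin{proof}
Let $s_1\ge\dots\ge s_m$ be the singular values of the map $x\mapsto T_i^*\sum_lx_lq_l$ from $\mathbb R^m$ to $X_i$. By the Cauchy--Binet and Hadamard inequalities, the determinant is at most $\prod_js_j\|h_j\|_i$ in modulus. We have $s_j\le\sigma_{i,j}$, and so
\[
s_j^2\le\min\{\gamma,\sigma_{i,j}\}^2\big(1+s_j^2/\gamma^2\big).
\]
The test gives $\sum_js_j^2=\sum_l\|T_i^*q_l\|_i^2\le m\gamma^2$. By the arithmetic-geometric mean inequality, $\prod_j(1+s_j^2/\gamma^2)\le2^m$.
\end{proof}

For the lower bound, we need one more lemma, which is proved in the Appendix. We write $\vol$ for the volume of the parallelepiped spanned by a list of vectors.

\begin{lemma}
\label{lem:haar}
Let $S\le m$, $\nu=41m$ and $0<t<1$, and let $y_1,\dots,y_S\in\mathbb R^\nu$ be orthonormal. Let $U$ be a Haar distributed orthogonal matrix and $B=I-tU$. Suppose a deterministic adaptive procedure forms at most $m$ products of $U$ or $U^T$ with vectors. With probability at least $0.99$, there are orthonormal $x_1,\dots,x_m$, whose span contains every vector to which $U$ was applied, such that
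\begin{equation}
\label{eq:vol}
\vol(y_1,\dots,y_S,Bx_1,\dots,Bx_m)\ge(t/2)^m.
\end{equation}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:conv}}

It remains to prove (i) and (iii). We do this in four steps.

\medskip\noindent{\bf Step 1}:

We first prove (i). Lemma \ref{lem:rep} with $v=e^{(k)}$ and $\theta\le1/2$ gives
\begin{equation}
\label{eq:est}
\tfrac34E_k^2\le\eta_k^2\le\tfrac54E_k^2.
\end{equation}
Now take $v=e^{(k+1)}$. Then $a(v,e^{(k)})=E_{k+1}^2$, and $v$ is orthogonal to $p_i^{(k)}$ for $i\in I_k$. By \eqref{eq:overlap}, \eqref{eq:mark} and \eqref{eq:est}, the sum of the remaining $p_i^{(k)}$ has norm at most $\theta E_k/2$. Hence $E_{k+1}\le\theta E_k$, and the algorithm stops.

When it stops, $E_k^2\le\frac43\eta_k^2\le\epsilon^2\|u\|_a^2$. When it does not stop, $\frac52E_k^2>\epsilon^2\|u^{(k)}\|_a^2$. In that case $\|u\|_a^2=\|u^{(k)}\|_a^2+E_k^2\le4E_k^2/\epsilon^2$, which shows $\epsilon_s\ge\epsilon/2$.

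We also record a consequence of the marking. Since $I_k$ is shortest, every $i\in I_k$ satisfies $N\|p_i^{(k)}\|_a^2>\theta^2\eta_k^2/(5M)$. With \eqref{eq:est} and $\theta=2M\gamma$, we get
\begin{equation}
\label{eq:big}
\|p_i^{(k)}\|_a\ge\gamma\Big(\frac M{2N}\Big)^{1/2}E_k,\qquad i\in I_k.
\end{equation}

\medskip\noindent{\bf Step 2}:

In this step, we fix a neighborhood $\omega_i$ and list the $m_i$ counted primal functions in chronological order. The $j$-th of them, which we call $\pi_j$, is added at some iteration $k_j$ for some source. Let $k_j'<k_j$ be the previous iteration for the same source at which $i$ was marked. We define
\[
q_j=\pi_j/\|\pi_j\|_a,\qquad h_j=w_i^{(k_j)}-w_i^{(k_j')}=H_i\big(u^{(k_j)}-u^{(k_j')}\big),
\]
where we used \eqref{eq:harm}. The $q_j$ are orthonormal, and they pass the test by Step 2 of the algorithm.

Just before $\pi_j$ is added, $L_i$ contains $L_i^0$ and $\chi_iw_i^{(k_j')}$. Afterwards, it also contains $\chi_iw_i^{(k_j)}$, and hence $T_ih_j$. It follows that
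\[
a(q_j,T_ih_j)=\|\pi_j\|_a,\qquad a(q_l,T_ih_j)=0\quad\text{for }l>j.
\]
The matrix in Lemma \ref{lem:det} is thus triangular, and we obtain
\begin{equation}
\label{eq:local}
\prod_{j=1}^{m_i}\|\pi_j\|_a\le\prod_{j=1}^{m_i}\sqrt2\,\min\{\gamma,\sigma_{i,j}\}\,\|h_j\|_i.
\end{equation}

\medskip\noindent{\bf Step 3}:

Next, we show that $\|h_j\|_i$ has the size $E_{k_j'}/\sqrt N$ on average. This makes the result uniform in $N$. Consider a source $f_s$ for which Step 4 is executed at $k=0,\dots,K-1$, with $K\ge1$. For these $k$, we define
\[
A_{i,k}=\sum_{l=k}^{K-1}\|u^{(l+1)}-u^{(l)}\|_i,\qquad x_{i,k}=\frac{NA_{i,k}^2}{4ME_k^2}.
\]
The spaces are nested, so $\|u^{(l+1)}-u^{(l)}\|_a\le E_l$. Minkowski's inequality, \eqref{eq:overlap} and (i) give
\[
\Big(\sum_iA_{i,k}^2\Big)^{1/2}\le M^{1/2}\sum_{l=k}^{K-1}E_l\le2M^{1/2}E_k.
\]
That is, $\sum_ix_{i,k}\le N$. Moreover, $\epsilon_s\le2^{-(K-1)}$ by (i). Therefore
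\begin{equation}
\label{eq:x}
\sum_{k=0}^{K-2}\sum_ix_{i,k}\le N(K-1)\le2N\log(1/\epsilon_s).
\end{equation}
Finally, if $\pi_j$ belongs to this source, then
\begin{equation}
\label{eq:h}
\|h_j\|_i\le A_{i,k_j'}=2\Big(\frac{Mx_{i,k_j'}}N\Big)^{1/2}E_{k_j'}.
\end{equation}

\medskip\noindent{\bf Step 4}:

We insert \eqref{eq:big} and \eqref{eq:h} into \eqref{eq:local}. This gives
\[
\prod_{j=1}^{m_i}\frac{E_{k_j}}{E_{k_j'}}\le\prod_{j=1}^{m_i}4\,x_{i,k_j'}^{1/2}\min\Big\{1,\frac{\sigma_{i,j}}\gamma\Big\},
\]
where $E$ and $x$ refer to the source of $\pi_j$. The factors on the left that belong to $f_s$ telescope, and their product is at least $\epsilon_s$. So the left hand side is at least $\prod_s\epsilon_s$.

On the right, we use $x^{1/2}\le\delta^{-1/2}e^{\delta x/2}$ and multiply over $i$. For a given source, each pair $(i,k_j')$ occurs only once, and $k_j'\le K-2$. By \eqref{eq:x}, the exponentials contribute at most $\prod_s\epsilon_s^{-\delta N}$. This proves \eqref{eq:product}. The argument does not depend on why the iteration ended, so it also covers an interruption. \qed

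\subsection{Proof of Corollary \ref{cor:count}}

Let $D\ge\log2$ satisfy $\epsilon_s\ge e^{-D}$ for all $s$. By (i), we may take $D=\log(2/\epsilon)$. We choose $\delta=16$ in \eqref{eq:product}. Every factor is then at most $1$, and those with $j>J_i(\tau)$ are at most $\tau/\gamma$. Hence
\[
\sum_im_i\le\sum_iJ_i(\tau)+\frac{17NSD}{\log(\gamma/\tau)}.
\]
We add the at most $NS$ uncounted primal functions and the dual functions from (ii). This gives \eqref{eq:oracle}.

Under \eqref{eq:W}, we have $J_i(\tau)\le J+(b^{-1}\log(1/\tau))^{d-1}$. The choice $\log(\gamma/\tau)=(SD)^{1/d}\ge\log2$ gives \eqref{eq:count}. For one source, we interrupt the iteration at $u^{(k)}$ and take $D=\log(2/\epsilon_1)$. Then $m\le C(J+1+D^{(d-1)/d})$, and the relative error is at most $\epsilon_1=2e^{-D}$. This is \eqref{eq:rate}. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

Put $R=N/5$ and $D=\log(2/\epsilon)$. The proof again has four steps.

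\medskip\noindent{\bf Step 1}:

We collect three facts about a single ring.

First, we bound the widths. On $\omega_i^+$, we may remove $U$ by an orthogonal change of the unknown on one side of the point $0$. In a centered coordinate, the harmonic functions are $h=\alpha\cosh\mu x+\alpha'\sinh\mu x$ with $\alpha,\alpha'\in\mathbb R^\nu$. So $\sigma_{i,j}=0$ for $j>2\nu$. As in \eqref{eq:cacc}, $\|\chi_ih\|_a^2=\int_{-1}^1|h|^2$. For $x\ge0$, shifting $x$ by one multiplies both $\cosh\mu x$ and $\sinh\mu x$ by at least $\cosh\mu$. Thus $\|h\|_i^2\ge\mu^2\cosh^2\mu\int_{-1}^1|h|^2$, and
\begin{equation}
\label{eq:ringwidth}
\sigma_{i,1}\le e^{-\mu}\qquad\text{if }\mu\ge2.
\end{equation}

Second, a local solve can be simulated by two products with $U$ or $U^T$. If the arc does not cross the point $0$, then $U$ does not enter. Otherwise, eliminating the two parts of the arc leaves $\lambda v(5)=g_2+U^Tg_1$ and $\lambda v(0)=Ug_2+g_1$. The scalar $\lambda>0$ and the vectors $g_1,g_2$ are determined by the data alone.

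Third, put $t=e^{-5\mu}$, $B=I-tU$, $g(x)=e^{-\mu(5-x)}$ and $G=\|g\|_{L^2(0,5)}$. Since $U$ is orthogonal, $a(v,w)=\int_0^5(v'+\mu v)\cdot(w'+\mu w)$ on $V$. Also $\int_0^5g\,(v'+\mu v)=Bv(5)$. Hence
\begin{equation}
\label{eq:trace}
|Bv(5)|\le G\|v\|_a,\qquad v\in V.
\end{equation}
For each value of $v(5)$, equality is attained by the $v\in V$ with $v'+\mu v=g\,Bv(5)/G^2$.

\medskip\noindent{\bf Step 2}:

We now randomize the problem. Let $S'\in\{1,S\}$, $m\ge2S'$ and $\nu=41m$. Give the $R$ rings independent Haar distributed matrices, and fix orthonormal $y_1,\dots,y_{S'}$. Assume that
\begin{equation}
\label{eq:few}
n<Nm/4000.
\end{equation}
The expected number of products is then less than $Rm/400$. So at least half of the rings receive at most $m/200$ products in expectation. Such a ring receives more than $m/2$ products with probability at most $0.01$.

For one of these rings, we condition on the other matrices and on the random choices of the method. We stop the method if it asks for more than $m/2$ products on this ring. If it finishes, we also apply $U$ to $\hat u_s(5)$ for $s\le S'$. By Lemma \ref{lem:haar}, with probability at least $0.98$, the bound \eqref{eq:vol} holds for $S'$ vectors $y_s$, and
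\[
\hat u_s(5)\in Z:=\text{span}\{x_1,\dots,x_m\},\qquad s\le S'.
\]
We call this the good event.

\medskip\noindent{\bf Step 3}:

We derive the term that depends on $\epsilon$. Let $S'=S$ and $m=\lfloor c_0(SD)^{(d-1)/d}\rfloor$, with $c_0$ to be chosen. Suppose $m\ge2S$, and take $\mu=\max\{2,b(2\nu)^{1/(d-1)}\}$. By \eqref{eq:ringwidth}, condition \eqref{eq:W} holds.

On every ring, we use the sources $f_s(v)=y_s\cdot(v(5)-tv(0))$. The solutions satisfy $u_s'+\mu u_s=gy_s$. So $\|u_s\|_a=G$ and $Bu_s(5)=G^2y_s$ on each ring. On the good event, \eqref{eq:trace} gives $\|u_s-\hat u_s\|_a\ge G\dist(y_s,BZ)$. Since $\|B\|\le2$, the volume in \eqref{eq:vol} is at most $2^m\prod_s\dist(y_s,BZ)$. By the arithmetic-geometric mean inequality,
\[
\frac1S\sum_s\|u_s-\hat u_s\|_a^2\ge G^2(t/4)^{2m/S}.
\]
Taking expectations and summing over the rings, we find $\epsilon^2\ge0.49\,(t/4)^{2m/S}$.

Now $\log(4/t)\le Cm^{1/(d-1)}$, with $C=C(b,d)$. For small $c_0=c_0(b,d)$, we thus have $m\log(4/t)\le SD/4$. This gives $\epsilon^2\ge0.49\,(\epsilon/2)^{1/2}$, which is false for $\epsilon\le1/10$. Hence \eqref{eq:few} fails, or else $m<2S$. In both cases, $n+NS\ge cN(SD)^{(d-1)/d}$.

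\medskip\noindent{\bf Step 4}:

We derive the term $J$. Let $S'=1$ and $m=\lfloor J/82\rfloor$, and suppose $m\ge2$. Then $2\nu\le J$, so \eqref{eq:W} holds for every $\mu>0$. On every ring, we use the source $f(v)=y_1\cdot v(5)$. By \eqref{eq:trace} and its equality case, $\|u\|_a=G|B^{-T}y_1|$ on each ring.

The matrix with columns $y_1,Bx_1,\dots,Bx_m$ has norm at most $3$. On the good event, \eqref{eq:vol} shows that its smallest singular value is at least $(t/6)^m$. So $|Bx|\ge(t/6)^m|x|$ for $x\in Z$, and \eqref{eq:trace} gives $f(\hat u)\le(6/t)^mG\|\hat u\|_a$. Therefore
\begin{equation}
\label{eq:miss}
\|u-\hat u\|_a^2=\|u\|_a^2-2f(\hat u)+\|\hat u\|_a^2\ge\|u\|_a^2-(6/t)^{2m}G^2.
\end{equation}

Put $Y_\mu=(1-t)^2\|u\|_a^2/G^2$, and let $Y$ be the squared length of the projection of $y_1$ onto $\ker(I-U)$. By the spectral theorem, $Y\le Y_\mu\le1$, and $Y_\mu\to Y$ as $\mu\to0$. The kernel is a uniformly distributed line with probability $1/2$, and is trivial otherwise. So $\mathbb EY=1/(2\nu)$ and $\mathbb EY^2\le3/(2\nu^2)$. By the Cauchy--Schwarz inequality, the integral of $Y$ over the good event is at least $(0.5-\sqrt{0.03})/\nu\ge0.32/\nu$.

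We multiply \eqref{eq:miss} by $(1-t)^2/G^2$, take expectations and sum over the rings. This yields
\[
\epsilon^2R\,\mathbb EY_\mu\ge\frac R2\Big(\frac{0.32}\nu-(1-t)^2(6/t)^{2m}\Big).
\]
Letting $\mu\to0$ gives $\epsilon^2\ge0.32$, which is false. Hence \eqref{eq:few} fails, or else $J<164$. In both cases, $n+NS\ge cNJ$. Together with Step 3 and the trivial bound $n+NS\ge NS$, this proves the theorem. \qed

\section{Conclusions}
\label{sec:conclusion}

We have constructed an online adaptive method that starts from a partition of unity and solves no spectral problem. It contracts at a user-defined rate for every coefficient. Its error is bounded by a product of local widths, which gives super-exponential convergence in the number of basis functions, uniformly in the coarse mesh size. For any number of sources, its number of local solves is optimal up to a constant among methods that work for all problems with the given widths. The results assume exact local solves and do not cover the cost of the coarse problems. Bounding that cost, and extending the lower bound for general methods to scalar equations, are left open.

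\appendix
\section{Proof of Lemma \ref{lem:haar}}

After $k$ products, $U$ is known on a subspace $Z_k$, and $U^T$ is known on $UZ_k$. By linearity, we may assume that each product with $U$ is taken with a unit vector orthogonal to $Z_k$, and each product with $U^T$ with a unit vector orthogonal to $UZ_k$. We add further products so that there are exactly $m$. Then $Z_k$ has an orthonormal basis $x_1,\dots,x_k$, where $x_k$ is either the vector to which $U$ was applied or the result of a product with $U^T$.

By invariance of the Haar measure and induction on $k$, the map $U:Z_k^\perp\to(UZ_k)^\perp$ is a uniformly distributed isometry, given the first $k$ results. So the next result $\xi$ is uniformly distributed on the unit sphere of a known space $W$ of dimension $\nu-k\ge40m$. Here $W=(UZ_k)^\perp$ for a product with $U$, and $W=Z_k^\perp$ for a product with $U^T$.

Let $F$ be the span of $y_1,\dots,y_S$, $Z_k$, $UZ_k$ and the vector submitted for this product. It contains $Bx_1,\dots,Bx_k$. One of the vectors $x_{k+1}$ and $Ux_{k+1}$ lies in $F$, and the other is $\xi$. Hence
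\[
\dist(Bx_{k+1},F)\ge t\,\dist(\xi,F).
\]
Since $W^\perp\subset F$, the projection of $\xi$ onto $F$ equals its projection onto $F\cap W$. The latter space has dimension at most $S+k+1\le2m$. The squared length of this projection has a beta distribution, with mean at most $1/20$ and variance at most $4m/(40m)^2$. By Chebyshev's inequality, it exceeds $3/4$ with probability at most $1/(100m)$.

So, with probability at least $0.99$, we have $\dist(\xi,F)\ge1/2$ at all $m$ steps. On this event, each $Bx_{k+1}$ has distance at least $t/2$ from the span of the preceding vectors in \eqref{eq:vol}. The volume is the product of these distances, and the lemma follows. \qed

\end{document}
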